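\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}}

\begin{document}

\title{A short proof of properness for scaled gauged maps}
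\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gonz\'alez, Solis and Woodward
\cite{gsw} that the stacks of Mundet stable, affine and scaled gauged
maps of bounded energy are proper. The limit of a one-parameter family
is given by the smallest set of non-archimedean discs satisfying four
closure conditions, so its existence and uniqueness are proved
together. Boundedness follows by pulling back one invariant section.
Schmitt's git construction is not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group acting on a smooth
projective variety $X$ with ample linearization $L$, and let $C$ be a
smooth connected projective curve. A {\em gauged map} $v=(P,u)$ from a
curve to the stack $X/G$ is a principal $G$-bundle $P$ with a section
$u$ of $P(X)=P\times_GX$. If $d\in H_2^G(X,\Q)$ is its class, its
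{\em energy} is
$$\cE(v)=\deg v^*L=(d,c_1^G(L)).$$
Mundet \cite{mundet} attached to each power $L^k$ a stability
condition for gauged maps from $C$. Gaio--Salamon \cite{gs} and
Ziltener \cite{ziltener} found that, as $k$ tends to infinity, stable
gauged maps degenerate into maps to the git quotient together with
gauged maps from the affine line. Woodward \cite{woodward} expressed
this degeneration as a cobordism
$$\Mb^G_{n,1}(C,X,d)\to\P^1,$$
the stack of {\em scaled gauged maps} with $n$ markings. The fiber
over zero is the stack $\Mb^G_n(C,X,d)$ of Mundet semistable maps for
large $k$. The fiber over infinity is assembled from stable maps to
the git quotient and from the stacks $\Mb^G_{n,1}(\bA,X,d)$ of
{\em affine gauged maps}. The quantum Kirwan map, the adiabatic limit
theorem and recent applications such as \cite{gonzalez} depend on the
following result of Gonz\'alez--Solis--Woodward
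\cite[Theorem 1.1]{gsw}.

\begin{theorem}\label{main}
Fix $n\ge0$ and a real number $E>0$.
\begin{enumerate}
\item[(a)] Suppose that every semistable point of $X$ is stable. Then
the union of the stacks $\Mb^G_{n,1}(C,X,d)$, $\Mb^G_n(C,X,d)$ and
$\Mb^G_{n,1}(\bA,X,d)$ over all $d$ with $(d,c_1^G(L))<E$ is proper.
\item[(b)] Form $\Mb^G_n(C,X,d)$ using an arbitrary $k>0$ instead of a
large one. The union of these stacks over the same classes $d$ is of
finite type, and each of them that contains no strictly semistable
map is proper.
\end{enumerate}
\end{theorem}

Properness was first obtained in \cite{woodward} from symplectic
compactness theorems. The algebraic proof in \cite{gsw} constructs the
moduli space of scaled curves and then treats scaled maps for the
trivial group. It identifies the chamber of large $k$ by studying
wall-crossings, and bounds the bundles by reduction to a Borel
subgroup. For finite scaling, and for (b), it uses Schmitt's git
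construction \cite{schmitt} and a relative Givental morphism. Finally,
it proves existence and uniqueness of limits separately, each in three
stages. Halpern-Leistner and Fernandez Herrero \cite{hlfh} have since
treated Mundet semistable maps by $\Theta$-stratifications in place of
git.

The proof of (a) given here replaces these steps by two observations.
First, if $v$ is generically stable, then a line subbundle of an
associated vector bundle has degree at most a constant times $\cE(v)$
(Lemma \ref{slope}). This gives boundedness, and leads to an explicit
value of $k$ beyond which nothing changes. Second, the possible limits
of a smooth domain over a Laurent series field are indexed by finite
sets of discs. Each axiom for a scaled gauged map says that certain
discs must belong to the set, and stability says that no others do
(Proposition \ref{irred}). Part (b) is not needed for (a). We prove it
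in Section \ref{anyk} by maximizing a height.

Several ideas are borrowed. As in \cite{gsw}, we use properness for
twisted stable maps \cite{av} and the Kirwan--Ness stratification, and
we follow Ciocan-Fontanine--Kim--Maulik \cite{cfkm} in extending
bundles by the theorem of Colliot-Th\'el\`ene--Sansuc \cite{cts}.
Bounding degrees by means of invariants goes back to Bogomolov and to
Ramanan--Ramanathan \cite{rr}; related boundedness theorems are in
\cite{cfkm,cgllz}. The description of models of a curve by discs is
classical \cite{bpr,ddmm}. Section \ref{anyk} combines Langton's
modifications \cite{langton}, an inequality of the kind used for
separatedness by Heinloth \cite{heinloth}, and the principle that
semistable reductions are the extrema of a height, for which see
Burnol \cite{burnol} and Gotou--Okuyama \cite{go}. No result of
\cite{gsw}, \cite{schmitt} or \cite{hlfh} is assumed.

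\section{Scaled curves}

In this section we describe the domains, treating the projective and
affine cases together. A {\em rooted curve} over a scheme $S$ is a
prestable curve $\Sigma\to S$ of one of two kinds:
\begin{itemize}
\item {\em (projective case)} $\Sigma$ has the genus of $C$ and comes
with a map $p:\Sigma\to C$ of degree one; we put
$\Omega=\omega_{\Sigma/S}\otimes p^*\omega_C^{-1}$;
\item {\em (affine case)} $\Sigma$ has genus zero and comes with a
marking $z_0$; we put $\Omega=\omega_{\Sigma/S}(z_0)$.
\end{itemize}
In a geometric fiber, the component mapping isomorphically to $C$ is
the {\em root}. The other components, and all components in the affine
case, are {\em bubbles}. We picture the curve as hanging from the root
or from $z_0$. Each bubble then has a {\em top point}, which is a node
or $z_0$.

\begin{definition}\label{scaling}
A {\em scaling} is a section $\delta$ of $\P(\Omega\oplus\cO)$,
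infinite along $z_0$ in the affine case, with the following form on
geometric fibers. On the root it is $\infty$ or a constant multiple of
$dp$. On each bubble it is $\infty$, or $dy$ for a coordinate $y$ with
its pole at the top point, or $0$.
\end{definition}

Call a component {\em large} if $\delta=\infty$ on it, {\em small} if
it is a bubble with $\delta=0$, and {\em critical} otherwise. Thus a
root with finite scaling is critical, and the critical bubbles are the
transition components of \cite{gsw}. As a section of $\Omega$, the
form $dy$ has a simple pole at the top point and simple zeros at the
other nodes. Likewise $dp$ has simple zeros at the nodes of the root.
So $\delta$ is $0$ or $\infty$ at every node, and the monotonicity
condition of \cite{gsw} is automatic: a descending path meets large
components, then one critical component, then small ones, and it may
stop at any stage.

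\begin{lemma}\label{openscaling}
The condition on geometric fibers in Definition \ref{scaling} is open
and closed.
\end{lemma}

\begin{proof}
We show that it holds exactly when the pull-back of the zero section
under $\delta$ has degree zero. This degree is the degree of $\Omega$
on the components where $\delta\equiv0$, plus the number of zeros of
$\delta$ on the others. Let $\Sigma'$ be a maximal connected subcurve
with $\delta\equiv0$, meeting the rest of the curve in $m$ nodes. If
$\Sigma'$ contains the root then $\deg\Omega|_{\Sigma'}=m$. Otherwise
$m\ge1$ and $\deg\Omega|_{\Sigma'}=m-2$. Each of the $m$ nodes is also
a zero on the adjacent component. So the degree vanishes if and only
if each $\Sigma'$ is the whole curve or a tree of bubbles hanging from
a simple zero, and there are no other zeros.

Scalings have this property. Conversely, it implies that on a
component with $\delta\not\equiv0,\infty$ the one-form $\delta$, or on
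the root the function $\delta/dp$, has no zeros. On the root this
function is then constant. On a bubble with $\delta=\infty$ at the top
point the form is $dy$. In both cases the lower nodes are zeros, so
$\delta\equiv0$ beneath them. Descending from the root or from $z_0$
shows that $\delta$ is a scaling.
\end{proof}

\section{Mundet stability}

In this section we determine the Mundet semistable maps for large $k$.
Statements about geometric points hold over any algebraically closed
extension of $\C$. Until Section \ref{anyk} we assume that every
semistable point of $X$ is stable. Then $\cY=X^{ss}/G$ is a proper
Deligne--Mumford stack with projective coarse space $Y$.

\subsection{Weights}

Replacing $L$ by a power and allowing $k$ to be rational, we assume
that $X$ lies in the space $\P(V)$ of lines in a representation $V$,
with $L=\cO(1)$. Fix a rational Weyl-invariant inner product on the
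coweights of $G$. For a representation $W$, let $\|W\|$ be the largest
norm of a weight of $W$.

A non-trivial one-parameter subgroup $\lambda$ gives a weight
decomposition $W=\bigoplus W_j$, a parabolic subgroup $Q_\lambda$
preserving each $W_{\ge j}$, and a rational character
$\lambda^\vee=(\lambda,\cdot)$ of $Q_\lambda$. We let $Q_\lambda$ act
on $W_j=W_{\ge j}/W_{>j}$. Put
$$\mu(x,\lambda)=\max\{j\mid x\in\P(V_{\ge j})\},\qquad
M(x)=\sup_\lambda\ \mu(x,\lambda)/|\lambda| .$$
The supremum over a maximal torus depends only on the set of weights
occurring in $x$, so $M$ takes finitely many values. By the
Hilbert--Mumford criterion it is negative at stable points and
positive at unstable points. Hence there is $\epsilon>0$ with
\begin{equation}\label{gap}
M\le-\epsilon\ \text{ on }X^{ss},\qquad
M\ge\epsilon\ \text{ on }X-X^{ss}.
\end{equation}

Let $v=(P,u):C\to X/G$. The section $u$ is a line subbundle
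$\ell\subset P(V)$ of degree $-\cE(v)$. For a reduction
$\sigma:C\to P/Q_\lambda$, with $Q_\lambda$-bundle $P_\sigma$, put
$$\mu_{BG}(\sigma,\lambda)=\deg P_\sigma(\lambda^\vee),\qquad
\mu_X(\sigma,\lambda)=\max\{j\mid\ell\subset P_\sigma(V_{\ge j})\}.$$
Thus $\mu_X$ is the Hilbert--Mumford weight of $u$ at a general point
of $C$. The map $v$ is {\em $k$-semistable}, that is, Mundet
semistable for $L^k$, if
$$\mu_k(\sigma,\lambda):=\mu_{BG}(\sigma,\lambda)+k\mu_X(\sigma,\lambda)\le0$$
for all pairs $(\sigma,\lambda)$. It is {\em $k$-stable} if the
inequalities are strict. An object of $\Mb^G_n(C,X,d)$ is a bundle $P$
on $C$ and an $n$-marked stable map of class $d$ from a rooted curve
to $P(X)$, over $C$, whose restriction to the root is $k$-semistable.

\subsection{Variation of polarization}

\begin{lemma}\label{slope}
Let $v=(P,u)$ be a gauged map from a smooth connected projective
curve, possibly with orbifold points, that sends the generic point to
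$\cY$. For every representation $W$ and line subbundle $A\subset P(W)$,
$$\deg A\le\|W\|\,\cE(v)/\epsilon .$$
\end{lemma}

\begin{proof}
Let $a,b$ be positive integers with $a\epsilon>b\|W\|$. By \eqref{gap}
and the Hilbert--Mumford criterion, every point of $X^{ss}\times\P(W)$
is stable for $L^a\boxtimes\cO(b)$. The pair $(v,A)$ is a map to
$(X\times\P(W))/G$, so some invariant section of a power of this line
bundle has non-zero pull-back. Hence $a\cE(v)-b\deg A\ge0$. Let $a/b$
tend to $\|W\|/\epsilon$.
\end{proof}

We use the Kirwan--Ness stratification
\cite[Sections 12--13]{kirwan}, \cite{ness} in the following form. The
unstable locus is a finite disjoint union of locally closed
subvarieties $G\times_{Q_\lambda}S_\lambda$. On $S_\lambda$ the weight
$\mu(\cdot,\lambda)$ is a constant $m$, and $M=m/|\lambda|$. For each
$x\in S_\lambda$ there is a homogeneous polynomial on $V_m$, of some
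degree $N>0$, that transforms under $Q_\lambda$ by the character
$Nm\lambda^\vee/|\lambda|^2$ and does not vanish on the component of
$x$ in $V_m$.

\begin{proposition}\label{largek}
Let $v:C\to X/G$ have energy less than $E$, and let
$k\ge E/\epsilon^2$. If $v$ sends the generic point to $\cY$, it is
$k$-stable. Otherwise it is not $k$-semistable.
\end{proposition}

\begin{proof}
In the first case take any pair $(\sigma,\lambda)$, and multiply
$\lambda$ by a positive integer to make $\lambda^\vee$ integral. The
irreducible representation $W$ of highest weight $\lambda^\vee$ has
$\|W\|=|\lambda|$, and $P_\sigma(\lambda^\vee)$ is a line subbundle of
$P(W)$. Lemma \ref{slope} and \eqref{gap} give
$$\mu_k(\sigma,\lambda)\le|\lambda|\,(\cE(v)/\epsilon-k\epsilon)<0 .$$

In the second case a dense open subset of $C$ maps to some
$S_\lambda/Q_\lambda$. This gives a reduction $\sigma$ with
$\mu_X(\sigma,\lambda)=m\ge\epsilon|\lambda|$, and $\sigma$ extends
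over $C$ because $G/Q_\lambda$ is projective. Applying a polynomial as
above to the map $\ell\to P_\sigma(V_m)$ gives a non-zero map
$\ell^N\to P_\sigma(Nm\lambda^\vee/|\lambda|^2)$. Therefore
$-\cE(v)\le m\,\mu_{BG}(\sigma,\lambda)/|\lambda|^2$, and
\[\mu_k(\sigma,\lambda)\ge m\,(k-\cE(v)|\lambda|^2/m^2)>0 .\qedhere\]
\end{proof}

\section{Scaled gauged maps}

We first recall the facts about twisted curves, always taken to be
balanced, that we need. For a proper Deligne--Mumford stack with
projective coarse space over a noetherian base, the twisted stable
maps of fixed genus, fixed number of markings and bounded degree form
a proper stack \cite[Theorem 1.4.1]{av}. This includes ordinary stable
maps to projective schemes. Evaluation at a marking takes values in
the rigidified inertia stack, which is separated. To glue two markings
into a node is to give an isomorphism between the two evaluations, one
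of them with its band inverted \cite[Sections 3--5]{agv}.

\begin{definition}\label{sgm}
A {\em scaled gauged map} consists of a rooted curve $\Sigma$ with a
scaling $\delta$, distinct smooth markings $z_1,\dots,z_n$ at which
$\delta$ is finite, a twisted curve $\cC$ with coarse space $\Sigma$,
and a representable map $v=(P,u):\cC\to X/G$. Stacky points are
allowed only at $z_0$ and at nodes with $\delta=\infty$. On geometric
fibers we require that
\begin{enumerate}
\item[(G1)] $v$ sends $\delta^{-1}(\infty)$ to $\cY$;
\item[(G2)] $P$ is trivial on every small bubble;
\item[(G3)] if the root is critical, then $v$ is $k$-semistable on it
for large $k$.
\end{enumerate}
It is {\em stable} if its automorphism group is finite. The stable
objects of class $d$ form $\Mb^G_{n,1}(C,X,d)$ in the projective case
and $\Mb^G_{n,1}(\bA,X,d)$ in the affine case.
\end{definition}

Small bubbles map to $X$ and so have non-negative energy. Thus if
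$\cE(v)<E$, a critical root also has energy less than $E$. By
Proposition \ref{largek}, every $k\ge E/\epsilon^2$ is then large
enough, and (G3) says that the generic point of the root maps to
$\cY$. By (G1) the same holds for critical bubbles. The finitely many
points of a critical component that do not map to $\cY$ are its
{\em base points}.

Choose $e>0$ such that the invariant sections of $L^e$ have no common
zero on $X^{ss}$ and embed $Y$. Pulling them back shows that a large
or critical component has energy in $\frac1e\Z_{\ge0}$, and that the
energy is zero exactly when there is no base point and the map to $Y$
is constant. Stability therefore has its usual form, in which the
special points are the nodes, the markings and $z_0$:
\begin{enumerate}
\item[(S)] every bubble of energy zero has at least three special
points, or at least two if it is critical.
\end{enumerate}
Indeed, a bubble violating (S) has infinitely many automorphisms. If
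(S) holds, finitely many automorphisms of the curve preserve the data.
An automorphism of $P$ fixing $u$ is determined by its values at a
general point of each large or critical component, where the
stabilizers are finite.

\begin{lemma}\label{descent}
Let $\pi$ be a morphism that contracts trees of rational components in
a family of nodal curves, or the projection of a family of genus zero
to its base. A $G$-bundle that is trivial on every contracted
component is the pull-back under $\pi$ of a unique bundle.
\end{lemma}

\begin{proof}
Let $W$ be a faithful representation. On each fiber of $\pi$ the
bundle $P(W)$ is trivial and has no $H^1$. It is therefore trivial
near that fiber \cite[Corollary 1.5]{knudsen}. Since $\pi_*\cO=\cO$ it
descends uniquely. Its reduction to $G$ descends because $GL(W)/G$ is
affine.
\end{proof}

In particular, for large $k$ the stack $\Mb^G_n(C,X,d)$ is the closed
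substack $\delta=0$ of $\Mb^G_{n,1}(C,X,d)$. So Theorem \ref{main}(a)
only has to be proved for the two stacks of Definition \ref{sgm}.

\begin{lemma}\label{algebraic}
Stable scaled gauged maps form an algebraic stack, locally of finite
type, whose diagonal is separated and of finite type.
\end{lemma}

\begin{proof}
Without the conditions on fibers this follows from the algebraicity of
the stack of twisted curves \cite{olsson} and of Hom-stacks
\cite[Theorem 1.2]{hr}. We check that the conditions are open. For the
form of $\delta$ this is Lemma \ref{openscaling}. Representability,
(G1), and the conditions on markings and stacky points fail on closed
subsets of the universal curve. Condition (G2) is constructible, and
is stable under generization by Lemma \ref{descent}, since a small
bubble specializes to a tree of small bubbles. Condition (G3) is open
by Proposition \ref{largek}. Finiteness of the automorphism group is
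open by semicontinuity of its dimension.
\end{proof}

\section{Boundedness}

\begin{proposition}\label{bounded}
The stable scaled gauged maps with $n$ markings and energy less than
$E$ form a stack of finite type.
\end{proposition}

\begin{proof}
At most $eE+n$ bubbles have positive energy or carry a marking. By (S)
these include all the lowest bubbles. Hence at most $eE+n$ bubbles are
critical, and at most $eE+n$ have two or more bubbles attached below.
By (S) there are no others. Representability bounds the orders of the
stacky points. The special points, the scaling and the gluing
isomorphisms vary in families of finite type, so it suffices to bound
$v$ on each component. Large and small components carry maps of
bounded degree to $\cY$ and to $X$. These become stable after adding
three markings, so they are bounded.

A critical component is $C$ or a weighted projective line $\P(1,r)$.
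Let $W$ be a faithful self-dual representation and $F=P(W)$. Then $F$
has degree zero, and Lemma \ref{slope} bounds the degrees of its line
subbundles from above. On $C$, Serre duality now gives
$H^1(F\otimes A)=0$ for all line bundles $A$ of degree above a fixed
bound. So a fixed twist of $F$ is globally generated with a fixed
number of sections, and $F$ is parametrized by a Quot scheme. On
$\P(1,r)$ the bundle $F$ is a sum of line bundles, because it comes
from a graded reflexive, hence free, module over a polynomial ring in
two variables. So only finitely many $F$ occur.

Finally, $P$ is given by a section of the affine bundle
$\operatorname{Isom}(W,F)/G$, and $u$ by a line bundle $\ell$ of
bounded degree with a map $\ell\to P(V)$. These data are of finite
type.
\end{proof}

\section{Universal closure and separation}

In this section we verify both valuative criteria at once. Let
$R=\kappa[[t]]$, with $\kappa\supset\C$ algebraically closed, and let
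$K$ be its fraction field. By Lemma \ref{algebraic}, Proposition
\ref{bounded} and \cite[Chapter 7]{lmb}, it remains to show that a
stable object over $K$ has a unique stable extension over $R$, after
adjoining a root of $t$. We make such base changes freely; all our
constructions commute with them.

\subsection{Models and discs}

Let $B$ be $C_K$, or $\P^1_K$ with coordinate $x$ and $z_0=\infty$. A
{\em model} is a rooted curve over $R$ with generic fiber $B$. A
{\em disc} is a subset
$$D=\{|x-a|\le|b|\}\subset B(\overline K),\qquad b\ne0 .$$
In the projective case $x$ is a local coordinate at a point of
$C(\kappa)$. It identifies the points specializing there with
$\{|x|<1\}$, and we require $|a|,|b|<1$. In this case we also count
$B$ itself as a disc, with $b=1$. Two discs are nested or disjoint.
Any two distinct discs or points other than $z_0$ lie in a smallest
disc, their {\em join}.

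Up to base change, the models are the curves $\Sigma_\cD$, where $\cD$
is a finite non-empty set of discs that is closed under joins and, in
the projective case, contains $B$. They have the following properties.
\begin{itemize}
\item The components of the special fiber are indexed by $\cD$. The
disc $B$ gives the root, and any other disc gives a bubble with
coordinate $y=(x-a)/b$.
\item A disc $D'=\{|x-a|\le|b'|\}$ hangs from the smallest $D\in\cD$
strictly containing it. The node has local equation $yw=b'/b$, where
$w=b'/(x-a)$.
\item If $\cD\subset\cD'$, there is a morphism
$\Sigma_{\cD'}\to\Sigma_\cD$ contracting the extra components. So
every disc not in $\cD$ {\em specializes} to a closed point of
$\Sigma_\cD$.
\end{itemize}
This is the standard description of semistable models \cite{bpr},
\cite[Section 3]{ddmm}. Concretely, blowing up a smooth point $y=y_0$
of the special fiber creates the disc $\{|x-a-by_0|\le|tb|\}$. Every
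regular model arises from a smooth one by such blow-ups, and every
model arises from a regular one by contracting chains of
$(-2)$-curves.

For $D\in\cD$, let $\Sigma(D)\subset\Sigma_\cD$ be the complement of
$z_0$ and of the components whose discs are not contained in $D$. A
point or disc specializes into $\Sigma(D)$ exactly when it lies in
$D$. Contracting the components below $D$ gives a proper map
$$\Sigma(D)\to U_D ,$$
where $U_D$ is a smooth curve over $R$ that depends only on $D$. Its
special fiber is $\Spec\kappa[y]$, except that $U_B=C_R$.

\subsection{Removal of singularities}

We need to extend bundles, maps to projective space, and maps to
$\cY$. For bundles we use \cite[Th\'eor\`eme 6.13]{cts}: on a regular
surface, $G$-bundles and their isomorphisms extend uniquely across
finitely many points of codimension two. This has the following
consequence.
\begin{enumerate}
\item[(H)] Let $U$ be a smooth curve over $R$ whose special fiber is
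irreducible, with generic point $\eta$. A $G$-bundle on $U$ is the
same as a $G$-bundle on $U_K$ with an extension over $\cO_{U,\eta}$.
\end{enumerate}

A morphism $g:B\to\P^N_K$ extends over the generic point of the
component of any disc $D$. Call $D$ {\em $g$-active} if the resulting
map on that component is not constant. This does not depend on the
model.

\begin{lemma}\label{active}
There are finitely many $g$-active discs, and at least one if $g$ is
not constant. The map $g$ is regular at a closed point of a model if
and only if no $g$-active disc specializes to that point.
\end{lemma}

\begin{proof}
A disc specializing to a closed point where $g$ is regular is not
active. By properness for stable maps, $g$ is regular on some model
$\Sigma_{\cD'}$. So all active discs lie in $\cD'$, and their degrees
add up to that of $g$. Given $\Sigma_\cD$, we may enlarge $\cD'$ to
contain $\cD$. If no active disc specializes to $q\in\Sigma_\cD$, then
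$g$ is constant on the connected fiber of
$\Sigma_{\cD'}\to\Sigma_\cD$ over $q$. As $\Sigma_\cD$ is normal, $g$
is regular at $q$ by Zariski's main theorem.
\end{proof}

Now fix a stable scaled gauged map $(\delta,z_1,\dots,z_n,v)$ over $K$
whose domain is a single critical component, with coarse curve $B$.
Let $f:B\to Y$ be the induced map, extended over the base points. The
next lemma is the local step in the argument of Abramovich--Vistoli
\cite{av}.

\begin{lemma}\label{lift}
Let $U$ be an open subset of a model that contains no base point and
on which $f$ is regular. Then there is a unique twisted curve over
$U$, stacky only at nodes and along $z_0$, with a representable map to
$\cY$ extending $v$.
\end{lemma}

\begin{proof}
Such a twisted curve is normal and finite over $U\times\cY$. So it is
the normalization of $U\times\cY$ in $\Spec K(B)$, which proves
uniqueness. We check that this normalization is a twisted curve.
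\'Etale locally on $Y$, the stack $\cY$ is the quotient of a scheme by
a finite group $\Gamma$. The normalization is then $[U'/\Gamma]$,
where $U'\to U$ is a normal $\Gamma$-cover, \'etale over $U_K-z_0$. By
Abhyankar's lemma, a base change makes it \'etale at the generic
points of the special fiber. By purity it is then \'etale away from
$z_0$ and the nodes. Along $z_0$ it extracts a root of a local
equation. At a node $yw=t^m$ the local fundamental group is $\Z/m$, so
the cover has the form $y=\xi^r$, $w=\zeta^r$, $\xi\zeta=t^{m/r}$.
These are the local charts of a twisted curve.
\end{proof}

\subsection{Limits for irreducible domains}

Write $\delta=c\,dp$ in the projective case. In the affine case choose
$x$ with $\delta=dx$, and put $c=1$. Call a disc {\em large},
{\em critical} or {\em small} according as $|cb|$ is greater than,
equal to or less than $1$, except that the disc $B$ is critical
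whenever $|c|\le1$. Every small disc, and every point other than
$z_0$, lies in exactly one critical disc.

Let $D$ be critical, and let $\eta_D$ be the generic point of the
special fiber of $U_D$. By Lemma \ref{lift}, $v$ extends uniquely over
$\eta_D$ with values in $\cY$. By (H) this determines an extension
$P_D$ of the bundle to $U_D$. Choose a closed embedding
$P_D(X)\subset U_D\times\P^N$. The section $u$ then gives a morphism
$u_D:B\to\P^N_K$.

\begin{proposition}\label{irred}
The given object extends to a scaled gauged map with coarse curve
$\Sigma_\cD$ if and only if
\begin{enumerate}
\item[(i)] $\cD\cup\{z_1,\dots,z_n\}$ is closed under joins;
\item[(ii)] every large $f$-active disc belongs to $\cD$;
\item[(iii)] every critical disc that contains a marking, a base
point, an $f$-active disc or a member of $\cD$ belongs to $\cD$;
\item[(iv)] for each critical $D\in\cD$, every $u_D$-active disc
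contained in $D$ belongs to $\cD$.
\end{enumerate}
The extension is then unique. There is a smallest such set
$\cD_{\min}$, and the extension is stable if and only if
$\cD=\cD_{\min}$.
\end{proposition}

\begin{proof}
{\em Step 1: Extend the markings and the scaling.}
Condition (i) says that the markings specialize to distinct smooth
points, different from $z_0$. On the bubble of a disc we have
$\delta=cb\,dy$. So away from the nodes and $z_0$ the scaling extends,
and each component has the same type as its disc. At the node between
$D'\subset D$, the bundle $\Omega$ is generated by $dy/y$, and
$$\delta=cb\,y\cdot\frac{dy}{y}=\frac{cb'}{w}\cdot\frac{dy}{y}.$$
This is a regular section of $\P(\Omega\oplus\cO)$ if $|cb|\le1$ or
$|cb'|\ge1$. Otherwise it is infinite on one branch and zero on the
other. Similarly, $\delta$ extends with value $\infty$ along $z_0$
exactly when the top disc is not small. Hence $\delta$ extends to a
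scaling if and only if each small member of $\cD$ lies in a critical
member. The scaling is then finite at the markings if and only if each
marking lies in a critical member. We assume these parts of (iii),
together with (i).

\step{Step 2: Extend the map.}
The complement of $\Delta=\delta^{-1}(\infty)$ in the special fiber is
covered by the open sets $\Sigma(D)$ with $D\in\cD$ critical. By Lemma
\ref{lift}, $v$ extends near $\Delta$ with values in $\cY$ if and only
if $f$ is regular along $\Delta$ and no base point specializes into
$\Delta$. The extension and its twisted structure are then unique. By
Lemma \ref{active}, these conditions amount to (ii) and the rest of
(iii).

Let $D\in\cD$ be critical. By (G2) and Lemma \ref{descent}, the bundle
of any extension is pulled back to $\Sigma(D)$ from $U_D$. Since
$\eta_D$ must map to $\cY$, it is the pull-back of $P_D$. So an
extension over $\Sigma(D)$ is the same as a regular extension of
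$u_D$. It is unique, and by Lemma \ref{active} it exists exactly when
(iv) holds for $D$. Take the neighborhood of $\Delta$ disjoint from
the small components. On its overlap with $\Sigma(D)$ the two
extensions agree over $K$ and at $\eta_D$, so they glue by (H). The
result satisfies (G1)--(G3).

\step{Step 3: Construct the smallest set.}
Take the large $f$-active discs and, in the projective case, $B$. Add
the critical discs containing a marking, a base point or an $f$-active
disc. For each critical $D$ now present, add the $u_D$-active discs in
$D$. Finally add all joins among these discs and the markings. Every
addition is forced by (i)--(iv), and the resulting set $\cD_{\min}$ is
finite by Lemma \ref{active}. If a join lies in a critical disc then
so do its two terms, and that critical disc was already present. So
$\cD_{\min}$ satisfies (i)--(iv). It is not empty in the affine case,
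because by (S) there is a marking, or a base point, or $f$ is not
constant.

\step{Step 4: The smallest set is stable.}
In any extension, a large component has positive energy exactly when
its disc is $f$-active. A small component below a critical $D$ has
positive energy exactly when its disc is $u_D$-active. So in
$\cD_{\min}$ a non-critical bubble of energy zero is the join of two
strictly smaller members or markings, and it has at least three
special points.

Suppose that a critical bubble $D$ has energy zero and only one
special point. Then $\Sigma(D)=U_D$, and $v$ sends its special fiber
to a single point of $\cY$. So $D$ contains no marking, base point or
$f$-active disc. Step 3 never adds such a disc. Hence (S) holds.

\step{Step 5: Every other set is unstable.}
Let $D'$ be a minimal member of $\cD-\cD_{\min}$. All members of $\cD$
strictly inside $D'$ belong to $\cD_{\min}$. Since $\cD_{\min}$
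satisfies (i), the bubble $D'$ has at most two special points. If $D'$
is large, or lies in a critical member of $\cD_{\min}$, then it has
energy zero by (ii) or (iv) for $\cD_{\min}$, and it violates (S).

Otherwise $D'$ lies in a critical disc $D\notin\cD_{\min}$, possibly
equal to $D'$. By (iii) for $\cD_{\min}$, the disc $D$ contains no
marking, base point, $f$-active disc or member of $\cD_{\min}$. Thus
$D'$ has only one special point. By Lemmas \ref{active} and
\ref{lift}, $v$ extends over $U_D$ and sends its special fiber to a
single point of $\cY$. By the uniqueness in Step 2, the map on
$\Sigma(D)$ is the pull-back of this extension. So $D'$ has energy
zero and again violates (S).
\end{proof}

\subsection{Limits for nodal domains}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Consider any stable scaled gauged map over $K$. We may assume that its
components and nodes are defined over $K$. Cut the curve at all nodes
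lying on critical components, and mark the cut points. These nodes
persist in any extension over $R$, so the extension is cut in the same
way. By (S) it is stable exactly when its pieces are. There are three
kinds of pieces.
\begin{itemize}
\item The union of the large components is a twisted stable map to
$C\times\cY$ or to $\cY$. It has a unique stable extension, with
$\delta=\infty$.
\item Each critical component has a unique stable extension by
Proposition \ref{irred}. For a bubble we use the affine case, with the
top point as $z_0$; here $p^*\omega_C$, if present, comes from
$\Spec R$ and may be trivialized.
\item A tree of small bubbles is attached at a marking $z$ of a
critical piece. By Lemma \ref{descent}, the bundle on any extension of
the tree is the pull-back of $z^*P$, where $P$ is the bundle on the
extended critical piece. So the extension is a stable map to
$z^*P(X)\cong X_R$ with $\delta=0$. It exists and is unique.
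\end{itemize}
At each cut the two evaluations lie in the rigidified inertia stack of
$\cY$ or in $z^*P(X)$. Both are separated, so the gluing over $K$
extends uniquely over $R$. The scalings match as well. At the top
point of a critical piece both are infinite. At a cut $z$ of the other
kind, a finite section of $\Omega$ is the same as a section of
$\Omega(z)$ vanishing along $z$. Thus the stable extension exists and
is unique.
\end{proof}

\section{Arbitrary polarization}\label{anyk}

In this section we prove Theorem \ref{main}(b). Fix a rational $k>0$.
No assumption on $X^{ss}$ is needed. For a reduction $\sigma$ of $P$,
let $\Gr_\sigma P$ be the $G$-bundle induced from its Levi quotient.

We use two classical facts about bundles. First, a $G$-bundle on a
curve over an algebraically closed field is trivial at the generic
point \cite[Theorem 1.9]{steinberg}. Second, a bundle $P$ on $C$ has a
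Harder--Narasimhan type $\nu$, a dominant rational coweight, and a
canonical reduction $\sigma$ to $Q_\nu$. One has
$\mu_{BG}(\sigma,\nu)=|\nu|^2$, and $\Gr_\sigma P$ again has type
$\nu$. The bundles with $|\nu|\le\beta$ form an open substack
$\fB_\beta$ of finite type in the stack of all bundles
\cite[Section 2]{schieder}.

Put $\beta_0=k\|V\|$. Since $|\mu_X(\sigma,\lambda)|\le\|V\||\lambda|$,
the canonical reduction satisfies
\begin{equation}\label{hn}
\mu_k(\sigma,\nu)\ge|\nu|\,(|\nu|-\beta_0).
\end{equation}

\subsection{Boundedness and openness}

\begin{lemma}\label{tests}
For gauged maps with $P\in\fB_{\beta_0}$, both $k$-semistability and
$k$-stability can be tested on a family of triples
$(P,\sigma,\lambda)$ of finite type. Both conditions are open, and the
$k$-semistable objects of energy less than $E$ form a stack of finite
type.
\end{lemma}

\begin{proof}
Divide the coweight space into finitely many strictly convex rational
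cones on which no root and no difference of weights of $V$ changes
sign. If $\lambda$ is a positive combination of ray generators
$\lambda_i$ of one cone, then $Q_\lambda\subset Q_{\lambda_i}$. The
weight $\mu_k(\sigma,\lambda)$ is the same combination of the weights
of the induced reductions. So finitely many $\lambda$ suffice. If
$\mu_k(\sigma,\lambda)\ge0$ then
$-\mu_{BG}(\sigma,\lambda)\le\beta_0|\lambda|$. This bounds the degree
of $\sigma$ for a relatively ample bundle on $P/Q_\lambda$, which
proves the first claim.

By \eqref{hn}, semistable objects have $P\in\fB_{\beta_0}$. Over
$\fB_{\beta_0}$, the stable maps from rooted curves to $P(X)$ of
energy less than $E$ form a stack of finite type. In this stack both
conditions are constructible, by the first claim. When $u$ and
$\sigma$ are specialized at the generic point of $C$, the weight
$\mu_X$ cannot decrease. Neither can $\mu_{BG}$, which up to a
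positive factor is the degree of a line subbundle of an associated
vector bundle. So both conditions are open.
\end{proof}

\subsection{The height of an extension}

Let $v=(P_K,u)$ be a gauged map from $C_K$. An {\em extension} is a
bundle $P$ on $C_R$ extending $P_K$, after a base change. Extensions
exist, by generic triviality and (H). Given one, $u$ extends over the
generic point $\eta$ of the special fiber and so defines a gauged map
$(P_0,u_0)$ from $C_\kappa$. Let $\ell\subset P(V)$ be the saturated
invertible subsheaf determined by $u$.

By adding copies of characters and of the adjoint representations of
the simple factors, we obtain a self-dual representation $W$ whose
trace form is $N$ times the inner product, where $N$ and $Nk$ are
positive integers. Then $\sum_jj\dim W_j=0$ for every $\lambda$, and
Riemann--Roch gives
\begin{equation}\label{trace}
\sum_jj\,\chi(P_\sigma(W_j))=\sum_jj\deg P_\sigma(W_j)
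=N\mu_{BG}(\sigma,\lambda).
\end{equation}
Fix $q\in C$. The $R$-module
$$\cL(P)=\det R\Gamma(C_R,P(W))\otimes(\ell|_q)^{Nk}$$
is a lattice in a one-dimensional $K$-vector space that does not
depend on $P$. Identify this space with $K$, and fix the valuation
$\val$ on $\overline K$. If $\gamma$ generates $\cL(P)$, define the
{\em height} of $P$ to be $h(P)=-\val(\gamma)/N$.

\begin{lemma}\label{height}
Let $P$ be an extension.
\begin{enumerate}
\item[(a)] For any other extension $P'$ there is a pair
$(\sigma,\lambda)$ for $(P_0,u_0)$ with
$$h(P')-h(P)\le\val(t)\,\mu_k(\sigma,\lambda).$$
\item[(b)] For any pair $(\sigma,\lambda)$ there is, after a base
change, an extension $P'$ with $P'_0\cong\Gr_\sigma P_0$ for which
equality holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both bundles are trivial over the completed local ring
$\kappa(C)[[t]]$ at $\eta$. By the Cartan decomposition they have
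frames there related by $s'=s\,t^{-\lambda}$, for a one-parameter
subgroup $\lambda$. By (H), $\lambda$ is not trivial. The frame $s$
modulo $t$ defines a reduction $\sigma$ of $P_0$ to $Q_\lambda$.

Write a generator of $\ell$ at $\eta$ as $\sum x_j$ in the frame $s$,
with $x_j$ of weight $j$. Then $\ell'=t^{-i}\ell$, where
$$i=\min_j\,(j+\ord_tx_j)\le\min\{j\mid\ord_tx_j=0\}
=\mu_X(\sigma,\lambda).$$
Next let $F=P(W)$ and $F'=P'(W)$, and let $F^j$ be the image of
$F\cap t^jF'$ in $F_0=F/tF$. A computation in the frame $s$ shows that
$F^j$ is a subsheaf of $P_\sigma(W_{\ge j})$ of full rank. For large
$m$, the sheaves $F'\cap t^{-j}F$ with $j\ge-m$ increase from $t^mF$
to $F'$, with successive quotients $F^j$. Hence
$\det R\Gamma(F')=t^{-i'}\det R\Gamma(F)$, where
$$i'=\chi(F'/t^mF)-\chi(F/t^mF)=\sum_{j>-m}\chi(F^j)-m\chi(F_0)
\le\sum_jj\,\chi(P_\sigma(W_j)).$$
Since $h(P')-h(P)=\val(t)(i'/N+ki)$, the claim follows from
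\eqref{trace}.

(b) Choose \'etale local frames of $P$ that restrict to frames of
$P_\sigma$ on the special fiber. Adjoin an $r$-th root of $t$, for
large $r$, and call it $t$. The transition functions $g$ now lie in
$Q_\lambda$ modulo $t^r$, and $\ord_tx_j\ge r$ for
$j<\mu_X(\sigma,\lambda)$. So the functions $t^\lambda gt^{-\lambda}$
are regular, and they define an extension $P'$ with special fiber
$\Gr_\sigma P_0$. For this extension $i=\mu_X(\sigma,\lambda)$ and
$F^j=P_\sigma(W_{\ge j})$.
\end{proof}

\subsection{Existence and uniqueness of limits}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Finite type was proved in Lemma \ref{tests}. Suppose that all objects
of $\Mb^G_n(C,X,d)$ are $k$-stable. Take an object over $K$, and let
$v$ be its restriction to the root. For each extension $P$, the stable
map to $P(X)$ has a unique limit, whose restriction to the root is
$(P_0,u_0)$. So we must show that $(P_0,u_0)$ is $k$-semistable for
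exactly one $P$. For such a $P$ it is $k$-stable, and Lemma
\ref{height}(a) shows that every other extension has smaller height.
This proves uniqueness.

For existence choose $\beta\ge\beta_0$ such that $\fB_\beta$ contains
the special fiber of some extension, and the bundles $\Gr_\sigma P$
for all triples in the family of Lemma \ref{tests}. It suffices to
find an extension of maximal height among those with
$P_0\in\fB_\beta$. Indeed, if $(P_0,u_0)$ is unstable, then it has a
pair of positive weight with $\Gr_\sigma P_0\in\fB_\beta$. This is the
canonical reduction if $P_0\notin\fB_{\beta_0}$, by \eqref{hn}, and a
pair from Lemma \ref{tests} otherwise. Lemma \ref{height}(b) then
increases the height.

Let $\fQ$ be the stack of bundles $P\in\fB_\beta$ with a line bundle
$\ell$ of degree $-\cE(v)$ and a map $\ell\to P(V)$ that is non-zero
on each fiber. It is of finite type with affine diagonal, and the
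formula for $\cL$ defines a line bundle on it. Choose a smooth
surjection $Z\to\fQ$ from an affine scheme $Z\subset\bA^r$, together
with a generator $\gamma$ of $\cL$ on $Z$. Let
$$I=Z\times_{\fQ}\Spec K$$
be the fiber over $v$. On this affine $K$-scheme, $\gamma$ is an
invertible function. Since $R$-points of $\fQ$ lift to $Z$, the
extensions with $P_0\in\fB_\beta$ are exactly those given by points
$\tau\in I(\overline K)$ with integral coordinates in $\bA^r$. The
height of such an extension is $-\val(\gamma(\tau))/N$.

We claim that $(\operatorname{pr},\gamma^{-1}):I\to\bA^{r+1}_K$ is
proper, and hence finite. Consider a point of $I$ over
$\kappa'((t'))$, with $\kappa'\supset K$ algebraically closed, whose
image extends over $\kappa'[[t']]$. It gives an extension of the
constant family $v$ whose height for the $t'$-adic valuation is at
least that of the constant extension. Since $v$ is $k$-stable, Lemma
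\ref{height}(a) forces the two extensions to coincide. So the point
extends, which proves the claim.

It follows that the points of $I$ with integral coordinates in $\bA^r$
and with $|\gamma^{-1}|\le|t|^{-m}$ form an affinoid, which is
non-empty for large $m$. By the maximum modulus principle
\cite[6.2.1, Proposition 4]{bgr}, $|\gamma|$ attains its maximum on
this affinoid at a point over a finite extension of $K$. That point
gives an extension of maximal height.
\end{proof}

\section{Table of notation}

\begin{center}
\begin{tabular}{l|l|c}
Notation & Meaning & Section\\ \hline
$\Sigma,\ \Omega,\ \delta$ & Rooted curve, its line bundle of forms, scaling & 2\\
$\cY,\ Y$ & The stack $X^{ss}/G$ and its coarse space & 3\\
$\Mb^G_n(C,X,d)$ & Mundet semistable gauged maps & 3\\
$\Mb^G_{n,1}(C,X,d)$ & Scaled gauged maps, projective case & 4\\
$\Mb^G_{n,1}(\bA,X,d)$ & Scaled gauged maps, affine case & 4\\
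$\Sigma_\cD$ & Model given by a set of discs & 6\\
$\Sigma(D)\to U_D$ & Part of a model inside $D$, and its contraction & 6\\
$h(P)$ & Height of an extension & 7
\end{tabular}
\end{center}

\end{document}
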